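\documentclass[preprint,12pt]{elsarticle}
\usepackage[a4paper, total={5.7in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\marg}{marg}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{frontmatter}

\title{Quantal Response Equilibrium and Rationalizability:\\
A Proof on the Unit Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of Liu and Maccheroni's theorem relating quantal response equilibrium (QRE) to $\Delta^p$-rationalizability in $2\times2$ games. The proof rests on one identity: two steps of the rationalization procedure replace the surviving choice probabilities by their image under a map of the unit interval, whose fixed points correspond to the QREs. Under either condition of the theorem the map is nondecreasing, so the lower bounds converge to its least fixed point. When both conditions fail the map is nonincreasing and the QRE is unique, so the theorem's clause on multiple equilibria holds vacuously. For these games we also give an exact criterion for the rationalizable and equilibrium bounds to differ.
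\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

\noindent In the quantal response equilibrium (QRE) of McKelvey and Palfrey \cite{mp95}, agents observe private payoff shocks and respond optimally to a correct forecast of their opponents' behavior. It is natural to ask how much of this prediction is left when the agents commonly know the distributions $p$ of the shocks but must form their forecasts by reasoning alone.

Liu and Maccheroni \cite{lm21} study this question with the $\Delta$-rationalizability of Battigalli and Siniscalchi \cite{bs03}. Their main theorem concerns $2\times2$ games.\footnote{This is Theorem~1 of \cite{lm21}. Their results on rank-dependent choice equilibrium are independent of it and are not treated here.} Under either of two conditions on the payoffs, the least rationalizable probability of an action equals its least QRE probability. If both conditions fail and there are several QREs, the former is strictly smaller. Their argument constructs beliefs that rationalize each QRE, derives a recursion for four lower bounds, and shows that these bounds are tight and convergent. It then analyzes, case by case, a directed graph recording which bound depends on which.

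This paper replaces those steps with one identity. Let $R_i^n\subseteq[0,1]$ be the set of player $i$'s choice probabilities that survive $n$ steps, and let $b_i$ be her quantal response function. Proposition~\ref{prop:image} states that $R_i^{n+1}=b_i(R_j^n)$. Both solution concepts are therefore described by the single monotone function $h=b_i\circ b_j$: one by its iterated images and the other by its fixed points. If $h$ is nondecreasing, the iterates of $0$ converge to the least fixed point, which is the first part of the theorem. If $h$ is nonincreasing, it cannot have two fixed points, which settles the second part. The two conditions are handled together. No separate argument is needed to show that a QRE exists, that it is rationalizable, or that the bounds are tight, and the deepest tool is the intermediate value theorem.

The ideas involved have a long history. Iterating a monotone response from the bottom to reach the least equilibrium goes back to Topkis \cite{t79} and Vives \cite{v90}, and Milgrom and Roberts \cite{mr90} use it to bound rationalizable play in supermodular games.\footnote{One could approach the first part of the theorem through \cite{mr90}. That requires ordering the type-contingent strategies as a lattice, checking continuity, and matching the elimination of strategies with the elimination of type-action pairs, in addition to the general theorem itself. None of this is needed below.} Descriptions of iterated elimination through images of a response map appear in Moulin \cite{m84} for games on intervals, and in Guesnerie \cite{g92} and Guesnerie and Jara-Moroni \cite{gj11} for large populations. Closest to the present model, Aradillas-L\'opez and Tamer \cite{at08} use cutoff strategies to bound level-$k$ beliefs in a binary game with private shocks; van Sloun \cite{s25} obtains related interval bounds. Deducing uniqueness of QRE from responses with opposite slopes is also familiar (see, for example, Melo, Pogorelskiy, and Shum \cite{mps19}). The contribution here is to reduce Liu and Maccheroni's procedure and conditions to this one-dimensional picture, and to observe that the hypotheses of their second clause are incompatible. The proofs invoke no result from these papers or from \cite{lm21}.

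Section~\ref{sec:model} sets up the model and states the identity. Section~\ref{sec:when} states the theorem and a non-vacuous counterpart of its second clause, and Section~\ref{sec:conc} concludes. The proofs are collected in \ref{app:proofs}, while \ref{app:gen} covers the extension to larger two-person games.

\section{Quantal response equilibrium and the rationalization procedure}\label{sec:model}

\subsection{Quantal response equilibrium}

\noindent There are two players; $i$ and $j$ always denote distinct players, as do $k$ and $\ell$. Player $i$ has a finite set $A_i$ of at least two actions and a payoff function $u_i:A_i\times A_j\to\mathbb R$, extended to $\Delta(A_j)$ by taking expectations. Her \emph{type} $\theta_i\in\Theta_i=\mathbb R^{A_i}$ has a distribution $p_i$ with a density. Nothing else is assumed about $p=(p_1,p_2)$. An action is a \emph{best response} of $\theta_i$ to $\pi_j\in\Delta(A_j)$ iff it maximizes $u_i(a,\pi_j)+\theta_{i,a}$ over $a\in A_i$.

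\begin{definition}
A pair $(\pi_1,\pi_2)\in\Delta(A_1)\times\Delta(A_2)$ is a \textbf{QRE} iff, for all $i$ and $a\in A_i$,
\[
\pi_i(a)=p_i(\{\theta_i: a\text{ is a best response of }\theta_i\text{ to }\pi_j\}).
\]
\end{definition}

\subsection{\texorpdfstring{$\Delta^p$}{Delta-p}-rationalizable action distributions}

\noindent The next definition merges Definitions~2 and~3 of \cite{lm21}.\footnote{There, a belief of $i$ allowed at step $n+1$ is a measure on $\Theta_j\times A_j$ with type marginal $p_j$ that gives probability one to $\Sigma_j^n$. Only its action marginal enters payoffs, and these marginals form the set $R_j^n$. The requirement of independence across opponents is void with two players.}

\begin{definition}\label{def:rat}
Let $\Sigma_i^0=\Theta_i\times A_i$ and, for $n\ge0$,
\begin{align*}
R_i^n&=\{\marg_{A_i}\mu:\ \mu\in\Delta(\Theta_i\times A_i),\ \marg_{\Theta_i}\mu=p_i,\ \mu(\Sigma_i^n)=1\},\\
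\Sigma_i^{n+1}&=\{(\theta_i,a)\in\Sigma_i^n:\ a\text{ is a best response of }\theta_i\text{ to some }\pi_j\in R_j^n\}.
\end{align*}
The elements of $R_i^n$ are the \textbf{$n$-$\Delta^p$-rationalizable action distributions} of $i$.
\end{definition}

The sets $\Sigma_i^n$, and hence the sets $R_i^n$, shrink with $n$. So a belief in $R_j^n$ that supports a pair at step $n+1$ also supports it at every earlier step, and
\begin{equation}\label{eq:survive}
(\theta_i,a)\in\Sigma_i^{n+1}\iff a\text{ is a best response of }\theta_i\text{ to some }\pi_j\in R_j^n.
\end{equation}

\subsection{An identity and an example for \texorpdfstring{$2\times2$}{2x2} games}\label{sec:id}

\noindent Now let $A_i=\{a_i,a_i'\}$ for both players. We identify a distribution on $A_i$ with the probability it gives to $a_i$, so that $R_i^0=[0,1]$. Put
\[
d_i(y)=u_i(a_i,y)-u_i(a_i',y),\qquad
\varepsilon_i=\theta_{i,a_i'}-\theta_{i,a_i},\qquad
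F_i(t)=p_i(\varepsilon_i\le t).
\]
The function $d_i$ is affine; let $s_i=d_i(1)-d_i(0)$ be its slope. The function $F_i$ is nondecreasing, and it is continuous because lines in $\Theta_i$ are $p_i$-null. Action $a_i$ is a best response to $y$ iff $\varepsilon_i\le d_i(y)$, and $a_i'$ is one iff $\varepsilon_i\ge d_i(y)$.

Define $b_i=F_i\circ d_i$. A QRE is then a pair with $x_i=b_i(x_j)$ and $x_j=b_j(x_i)$. Thus, for a fixed player $i$, the map $(x_i,x_j)\mapsto x_i$ is a bijection from the QREs onto the fixed points of the continuous function
\[
h=b_i\circ b_j:[0,1]\to[0,1].
\]
The same function describes the rationalization procedure. Below, $h^n$ denotes its $n$th iterate.

\begin{proposition}\label{prop:image}
For each $i$ and $n\ge0$, $R_i^{n+1}=b_i(R_j^n)$. Consequently, $R_i^{2n}=h^n([0,1])$.
\end{proposition}

The identity needs proof because different types may hold different beliefs. It says that whatever aggregate behavior they produce can also be produced by one belief shared by all of them.

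\begin{example}\label{ex:mp}
In Matching Pennies, with payoff $1$ to the winner and $0$ to the loser, $d_1(y)=2y-1$ and $d_2(y)=1-2y$. Let each $p_i$ be uniform on $[-2,2]^2$, as in Example~1 of \cite{lm21}. Then $R_i^1=[F_i(-1),F_i(1)]=[\frac{9}{32},\frac{23}{32}]$. The density of $\varepsilon_i$ is at most $\frac14$, so $b_i$ is $\frac12$-Lipschitz, and $b_i(\frac12)=\frac12$. Hence $R_i^n$ contains $\frac12$ and has length at most $2^{-n}$. $\blacktriangle$
\end{example}

\section{When the rationalizable bounds are QRE probabilities}\label{sec:when}

\noindent For an action $a_i$, the quantities to be compared are
\[
q^*_{i,a_i}=\lim_{n\to\infty}\ \min_{\pi_i\in R_i^n}\pi_i(a_i)
\qquad\text{and}\qquad
\underline\pi_{i,a_i}=\min_{\pi\text{ a QRE}}\pi_i(a_i).
\]
The proofs show that the minima are attained, and the limit exists because the sets $R_i^n$ are nested.

The conditions in \cite{lm21} use the following sets. For $a,a'\in A_i$, let $\phi_i(a,a')$ consist of the actions of $j$ at which $u_i(a',\cdot)-u_i(a,\cdot)$ is below its maximum, and let $\tilde\phi_i(a)=\bigcup_{a'\ne a}\phi_i(a,a')$. The action $a$ is \emph{eventually non-serial} iff $\tilde\phi_i(a)=\emptyset$ or $\tilde\phi_j(c)=\emptyset$ for some $c\in\tilde\phi_i(a)$.

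\begin{theorem}[Liu and Maccheroni \cite{lm21}]\label{thm:main}
In a $2\times2$ game, $q^*_{i,a_i}=\underline\pi_{i,a_i}$ for every action $a_i$ such that
\begin{itemize}
\item[\textbf{(C1)}] $a_i$ is eventually non-serial, or
\item[\textbf{(C2)}] $\tilde\phi_i(a_i)=\{c\}$ and $\tilde\phi_j(c)=\{a_i\}$ for some $c\in A_j$.
\end{itemize}
Moreover, if there is more than one QRE and some action violates both conditions, then $q^*_{i,a_i}<\underline\pi_{i,a_i}$ for all $i$ and $a_i\in A_i$.
\end{theorem}

The proof, in \ref{app:proofs}, starts from the fact that C1 means $s_1s_2=0$ and C2 means $s_1s_2>0$. It shows that a game violating both never has more than one QRE, so the last sentence of the theorem applies to no game. The strict inequalities in that sentence do occur, however, and the next result says exactly when. Call $x$ a \emph{point of period two} iff $h(h(x))=x\ne h(x)$.

\begin{proposition}\label{prop:cycle}
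Suppose that some action of a $2\times2$ game violates both C1 and C2. Then the QRE is unique. If $h$ has a point of period two, then $q^*_{k,a}<\underline\pi_{k,a}$ for all four actions; otherwise equality holds for all four. The first alternative occurs for some $p$.
\end{proposition}

Therefore ``C1 or C2'' is necessary and sufficient for the two bounds to agree \emph{for every} $p$.

\begin{example}
Take Matching Pennies with logit responses, $F_k(t)=1/(1+e^{-\lambda t})$ with $\lambda>0$. Then $|b_k'|\le\lambda/2$, with equality only at $\frac12$. For $\lambda\le2$, $h$ strictly reduces distances and cannot exchange two points, so only the QRE survives. For $\lambda>2$, the slope of $h^2$ at $\frac12$ exceeds one, so $h^2(x)<x$ just to the left of $\frac12$. Since $h^2(0)\ge0$, there is a point of period two, and all four inequalities are strict. $\blacktriangle$
\end{example}

\begin{remark}
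Liu and Maccheroni extend the first part of Theorem~\ref{thm:main} to larger two-person games, using Brouwer's theorem. \ref{app:gen} obtains this extension from the same one-dimensional argument.
\end{remark}

\section{Concluding remarks}\label{sec:conc}

\noindent This paper derived Liu and Maccheroni's theorem from the identity $R_i^{n+1}=b_i(R_j^n)$. In a $2\times2$ game the sign of $s_1s_2$, which does not involve $p$, fixes the direction in which $h$ is monotone. This explains why the conditions of the theorem can be stated in terms of payoffs alone. It also separates two reasons why reasoning may fail to single out one prediction: several equilibria when $s_1s_2>0$, and a cycle of beliefs around the unique equilibrium when $s_1s_2<0$.

\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:image}]
Suppose that $R_j^n$ is a nonempty compact interval, as it is for $n=0$, and write $d_i(R_j^n)=[\alpha,\beta]$. By \eqref{eq:survive},
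\[
\Sigma_i^{n+1}=\bigl(\{\varepsilon_i\le\beta\}\times\{a_i\}\bigr)\cup\bigl(\{\varepsilon_i\ge\alpha\}\times\{a_i'\}\bigr).
\]
Types with $\varepsilon_i<\alpha$ must play $a_i$, and types with $\varepsilon_i>\beta$ must play $a_i'$. On the other hand, for $t\in[\alpha,\beta]$, the rule ``play $a_i$ iff $\varepsilon_i\le t$'' stays in $\Sigma_i^{n+1}$ and gives $a_i$ probability $F_i(t)$. Hence
\[
F_i([\alpha,\beta])\subseteq R_i^{n+1}\subseteq[F_i(\alpha),F_i(\beta)].
\]
The outer sets coincide by the intermediate value theorem, and the left one is $b_i(R_j^n)$. So $R_i^{n+1}=b_i(R_j^n)$ is again a nonempty compact interval, and the claim follows for both players by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a_i$ be the action in question and use the notation of Section~\ref{sec:id}. By the definition of $\tilde\phi_i$,
\[
\bigl(\tilde\phi_i(a_i),\tilde\phi_i(a_i')\bigr)=
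\begin{cases}
(\{a_j\},\{a_j'\})&\text{if }s_i>0,\\
(\emptyset,\emptyset)&\text{if }s_i=0,\\
(\{a_j'\},\{a_j\})&\text{if }s_i<0,
\end{cases}
\]
and likewise for $j$. Thus C1 holds iff $s_1s_2=0$, and C2 holds iff $s_1s_2>0$.

If $s_1s_2\ge0$, then $h=F_i\circ d_i\circ F_j\circ d_j$ is nondecreasing. Proposition~\ref{prop:image} gives $\min R_i^{2n}=h^n(0)$, so $q^*_{i,a_i}=\lim_n h^n(0)$. By continuity this limit is a fixed point of $h$. It is the least one, because every fixed point $x$ satisfies $x=h^n(x)\ge h^n(0)$. Hence $q^*_{i,a_i}=\underline\pi_{i,a_i}$.

If $s_1s_2<0$, then $h$ is nonincreasing, so $x-h(x)$ is strictly increasing and has at most one zero. There is then at most one QRE. The two hypotheses of the last assertion are therefore incompatible, and the assertion holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Exchanging the names of one player's actions changes the signs of both slopes, so $s_1s_2<0$ however the actions are named. The continuous, strictly increasing function $x-h(x)$ is nonpositive at $0$ and nonnegative at $1$. So $h$ has exactly one fixed point $z$, and $z=\underline\pi_{i,a_i}$.

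The map $h^2$ is nondecreasing and $R_i^{4n}=(h^2)^n([0,1])$. As in the preceding proof, $q^*_{i,a_i}$ is the least fixed point of $h^2$. If there is no point of period two, this is $z$. If $x$ has period two, then $x$ and $h(x)$ are fixed points of $h^2$ other than $z$. They lie on opposite sides of $z$ because $h$ is nonincreasing, so $q^*_{i,a_i}<z$.

The same alternative holds for all four actions. Indeed, exchanging $a_i$ and $a_i'$ conjugates $h$ by $x\mapsto1-x$. Also, if $x$ has period two, then $b_j\circ b_i$ exchanges $b_j(x)$ and $b_j(h(x))$, and these points are distinct because their images under $b_i$ are. The same is true with the players reversed.

Finally, let $\theta_{k,a_k}$ and $\varepsilon_k$ be independent and uniform on $[0,1]$ and $d_k([0,1])$, respectively. Then $p_k$ has a density, and $b_k(y)$ equals $y$ if $s_k>0$ and $1-y$ if $s_k<0$. So $h(x)=1-x$, and $0$ has period two.
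\end{proof}

\section{Extension of Theorem~\ref{thm:main} to two-person games}\label{app:gen}

\noindent Let $A_1$ and $A_2$ be finite, and draw an arrow from each $a\in A_k$ to each element of $\tilde\phi_k(a)$. Every action counts as reachable from itself. The condition that replaces C2 in Appendix~B of \cite{lm21} can be written as follows.
\begin{itemize}
\item[\textbf{(C2$'$)}] The set $V$ of actions reachable from $a_i$ is disjoint from the set $W$ of actions reachable from some other action.
\end{itemize}

\begin{proposition}[Liu and Maccheroni \cite{lm21}]
In a two-person game, if $a_i$ satisfies C1 or C2$'$, then $q^*_{i,a_i}=\underline\pi_{i,a_i}$.
\end{proposition}

\begin{proof}
Call $a,a'\in A_k$ \emph{parallel} iff $u_k(a,\cdot)-u_k(a',\cdot)$ is constant. Parallel actions have the same $\tilde\phi_k$. A nonconstant function cannot be maximal and minimal at the same point, so
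\begin{equation}\label{eq:cover}
\phi_k(a,a')\cup\phi_k(a',a)=A_\ell\quad\text{whenever $a$ and $a'$ are not parallel.}
\end{equation}

Suppose first that some $\tilde\phi_k(a)$ is empty, as happens under C1. Then all actions of $k$ are parallel, so almost every type of $k$ has a unique best response, the same for all beliefs. Let $\rho_k$ be the resulting action distribution, and let $\rho_\ell$ be the distribution of $\ell$'s almost surely unique best response to $\rho_k$. Then $(\rho_1,\rho_2)$ is the only QRE. By \eqref{eq:survive}, $R_k^n=\{\rho_k\}$ and $R_\ell^n=\{\rho_\ell\}$ for $n\ge2$, and the claim follows.

Otherwise C2$'$ holds and every action has an outgoing arrow. So $V_k=V\cap A_k$ and $W_k=W\cap A_k$ are nonempty for both $k$. No arrow leaves $V$, so by \eqref{eq:cover} any two actions in $V_k$ are parallel; the same goes for $W_k$. Fix $v\in V_k$ and $w\in W_k$. They are not parallel, since $\tilde\phi_k(v)$ and $\tilde\phi_k(w)$ are nonempty and disjoint. Hence $\phi_k(v,w)\subseteq V_\ell$ and $\phi_k(w,v)\subseteq W_\ell$ cover $A_\ell$. It follows that $V_\ell$ and $W_\ell$ partition $A_\ell$, and that $u_k(v,\cdot)-u_k(w,\cdot)$ is maximal on $V_\ell$ and minimal on $W_\ell$. Its expectation is thus an increasing affine function $d_k(y)$ of the probability $y$ of $V_\ell$.

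We now treat each class as one action. Let $\gamma_a$ be the constant $u_k(a,\cdot)-u_k(v,\cdot)$ for $a\in V_k$, and $u_k(a,\cdot)-u_k(w,\cdot)$ for $a\in W_k$. Put
\[
\varepsilon_k=\max_{a\in W_k}(\theta_{k,a}+\gamma_a)-\max_{a\in V_k}(\theta_{k,a}+\gamma_a).
\]
Since hyperplanes are null, $\varepsilon_k$ has no atoms and each class almost surely has a unique maximizer. An action in $V_k$ is a best response iff it is a maximizer in its class and $\varepsilon_k\le d_k(y)$; for $W_k$ the inequality is reversed. The proofs of Proposition~\ref{prop:image} and of the nondecreasing case of Theorem~\ref{thm:main} therefore apply to the probabilities of $V_1$ and $V_2$, with each type playing a maximizer in the class it selects. So the least probability $y_n$ of $V_j$ over $R_j^n$ converges to its least QRE probability $\underline y$.

Finally, let $g(y)=p_i(a_i\text{ is a maximizer in }V_i\text{ and }\varepsilon_i\le d_i(y))$, which is continuous and nondecreasing. A QRE in which $V_j$ has probability $y$ gives $a_i$ probability $g(y)$, so $\underline\pi_{i,a_i}=g(\underline y)$. At step $n+1$, almost every type counted in $g(y_n)$ must play $a_i$, and under the cutoff $d_i(y_n)$ no other type does. Hence the least probability of $a_i$ over $R_i^{n+1}$ is $g(y_n)$, which converges to $g(\underline y)$.
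\end{proof}

\begin{thebibliography}{99}

\bibitem{at08} A. Aradillas-L\'opez, E. Tamer, The identification power of equilibrium in simple games, Journal of Business and Economic Statistics 26 (2008) 261--283.

\bibitem{bs03} P. Battigalli, M. Siniscalchi, Rationalization and incomplete information, Advances in Theoretical Economics 3 (2003), Article 3.

\bibitem{g92} R. Guesnerie, An exploration of the eductive justifications of the rational-expectations hypothesis, American Economic Review 82 (1992) 1254--1278.

\bibitem{gj11} R. Guesnerie, P. Jara-Moroni, Expectational coordination in simple economic contexts: concepts and analysis with emphasis on strategic substitutabilities, Economic Theory 47 (2011) 205--246.

\bibitem{lm21} S. Liu, F. Maccheroni, Quantal response equilibrium and rationalizability: inside the black box, arXiv:2106.16081.

\bibitem{mp95} R. D. McKelvey, T. R. Palfrey, Quantal response equilibria for normal form games, Games and Economic Behavior 10 (1995) 6--38.

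\bibitem{mps19} E. Melo, K. Pogorelskiy, M. Shum, Testing the quantal response hypothesis, International Economic Review 60 (2019) 53--74.

\bibitem{mr90} P. Milgrom, J. Roberts, Rationalizability, learning, and equilibrium in games with strategic complementarities, Econometrica 58 (1990) 1255--1277.

\bibitem{m84} H. Moulin, Dominance solvability and Cournot stability, Mathematical Social Sciences 7 (1984) 83--102.

\bibitem{s25} J. van Sloun, Rationalizability and monotonicity in games with incomplete information, arXiv:2501.15548.

\bibitem{t79} D. M. Topkis, Equilibrium points in nonzero-sum $n$-person submodular games, SIAM Journal on Control and Optimization 17 (1979) 773--787.

\bibitem{v90} X. Vives, Nash equilibrium with strategic complementarities, Journal of Mathematical Economics 19 (1990) 305--321.

\end{thebibliography}

\end{document}
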